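# Motif Search with k Strings: W[2]-Hardness and a Parity Dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fellows, Gramm and Niedermeier proved that binary Closest Substring and Consensus Patterns are W[1]-hard parameterized by the number $k$ of strings. We prove that both are W[2]-hard, and in fact fpt-equivalent to Max Coverage. Assuming only FPT ≠ W[1], the exponent of exhaustive search over windows is optimal up to a constant factor. Under the $k$-Orthogonal Vectors conjecture, we determine exactly when the $O(n^k)$ algorithm can be improved by a polynomial factor: this is possible if and only if the alphabet is binary and $k$ is odd. We also strengthen Marx's W[1]-hardness theorem for the distance parameter to W[2]-completeness.

## 1. Introduction

An instance $I$ consists of integers $L,d$ and strings $s_1,\dots,s_k$ over an alphabet $\Sigma$, each of length between $L$ and $n$. A *window* is a substring of length $L$. Each string has at most $w=n-L+1$ windows. We seek a *center* $c\in\Sigma^L$ and a window $u_i$ of each $s_i$ such that

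- $\max_i d_H(c,u_i)\le d$, in **Closest Substring** (CS);
- $\sum_i d_H(c,u_i)\le d$, in **Consensus Patterns** (CP).

We may assume that $d\le kL$ and that $c$ uses only letters occurring in the input. In particular, hardness over an alphabet extends to all larger alphabets.

### Previous results

- Fellows, Gramm and Niedermeier [1] proved both problems W[1]-hard for parameter $k$ over the binary alphabet. Their reductions from $\kappa$-Clique use $\Theta(\kappa^2)$ strings, so they support only exponents of order $\sqrt k$.
- Marx [2] proved binary CS W[1]-hard for the combined parameter $(k,d)$, and hence for $d$.
- Evans, Smith and Wareham [3] obtained W[2]-hardness results for CS, including for the parameter $(k,|\Sigma|)$, using alphabets of nonconstant size.
- For $k=2$, a quadratic lower bound follows from work of Kociumaka, Radoszewski and Starikovskaya [4]. Schmid [5] proved NP-hardness for constant $w$ and constant alphabet size.
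- Exhaustive search, combined with the integer program of Gramm, Niedermeier and Rossmanith [6], takes time $f(k)w^k|I|^{O(1)}$. For fixed $k$ it takes time $O(n^k)$; see Section 2.

To my knowledge, W[1]-hardness was the strongest known classification over a fixed alphabet, for either parameter. No tight exponent was known for $k\ge3$.

Refutations of ETH and SETH were announced in October 2026 (see [7, 8]). We use neither hypothesis.

### New results

**Max Coverage** asks whether some $t$ sets of a given family, with repetition allowed, cover at least $q$ elements. The parameter is $t$. It contains Set Cover, so it is W[2]-hard, and it lies in W[P] [9].

**Theorem 1.** Binary CS and CP are W[2]-hard for parameter $k$. More precisely, both are equivalent to Max Coverage under many-one fpt-reductions. This holds over every fixed alphabet of size at least two, and over unbounded alphabets.

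**Theorem 2.** Assume FPT ≠ W[1]. Let $f,g$ be computable, with $g$ nondecreasing and unbounded. Neither binary CS nor binary CP can be solved in time $f(k)\,w^{k/g(k)}|I|^{O(1)}$. Neither can be solved in time $2^{k/g(k)}|I|^{O(1)}$ on instances with $w=2$.

In **$k$-OV** we are given $k$ lists of $N$ vectors from $\{0,1\}^D$. We seek one vector from each list such that the coordinatewise product is zero. The *$k$-OV conjecture* states that, for fixed $k\ge2$ and $\varepsilon>0$, no randomized algorithm does this in time $N^{k-\varepsilon}D^{O(1)}$. It remains open [8].

**Theorem 3.** Fix $k\ge2$ and an alphabet $\Sigma$ with $|\Sigma|\ge2$.

**(a)** If $|\Sigma|\ge3$ or $k$ is even, then neither CS nor CP can be solved in time $O(n^{k-\varepsilon})$ for any $\varepsilon>0$, unless the $k$-OV conjecture fails.

**(b)** If $|\Sigma|=2$ and $k$ is odd, then there is $\varepsilon_k>0$ such that both can be solved in bounded-error randomized time $O(n^{k-\varepsilon_k})$, for all $L$ and $d$.

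Part (b) uses as a black box the hyperclique algorithm of the recent preprint [10], stated in Section 6. For $k=3$, ordinary subcubic triangle detection suffices.

**Theorem 4.** CS parameterized by $d$ is W[2]-complete, over every fixed alphabet of size at least two and over unbounded alphabets.

## 2. Preliminaries

### Column types

Write $k$ chosen windows as the rows of a matrix. The *type* of a column is the partition of $[k]$ induced by equality of its entries. Let $N_\pi$ be the number of columns of type $\pi$.

We may assume that each center letter occurs in its column. As in [6], a center therefore exists exactly when there are nonnegative integers $c_{\pi,B}$, one for each block $B$ of each partition $\pi$, such that

$$\sum_{B\in\pi}c_{\pi,B}=N_\pi,\qquad d_i=\sum_\pi\ \sum_{B\in\pi,\ i\notin B}c_{\pi,B},\tag{1}$$

and $\max_i d_i\le d$ (for CS) or $\sum_i d_i\le d$ (for CP).

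For fixed $k$, this is a fixed formula of linear integer arithmetic in $(N_\pi)_\pi$ and $d$. By Presburger's quantifier elimination, it is equivalent to a Boolean combination of linear inequalities and linear congruences with constant moduli. This gives the following.

**Fact 5.** For fixed $k$ and either problem, there are a modulus $m$ and integer affine forms $F_1,\dots,F_r$ in $((N_\pi)_\pi,d)$ whose signs and residues modulo $m$ determine whether a center exists.

Sliding all windows one step to the right updates the counts in constant time. This yields the $O(n^k)$ algorithm on a word RAM.

### Boxes

A *box* in a product $D_1\times\dots\times D_t$ of explicitly listed domains is a product of subsets. The complement of a box is a disjoint union of $t$ possibly empty boxes: split according to the first coordinate that fails.

A *box sum* is a function given as a list of box indicators with signs $\pm1$. Sums and products of box sums are box sums, and their lengths add and multiply, respectively.

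**Lemma 6.** Deciding whether a box sum on $t$ variables attains a value at least $q$ reduces in polynomial time to Max Coverage with parameter $t$. Deciding whether some point avoids a given list of boxes reduces in polynomial time to Set Cover with parameter $t$.

*Proof.* Replace each positive indicator by 1 minus the indicators of the boxes that partition its complement. The question becomes whether some point lies in at most $u$ of $M$ given boxes. We may assume $0\le u\le M$.

As elements, take the $M$ boxes and $t$ further groups of $M+1$ elements each. For $a\in D_i$, let $S_{i,a}$ contain group $i$ and all boxes whose $i$th side omits $a$.

Any $t$ sets that leave at most $u$ elements uncovered must cover every group. They thus have the form $S_{1,z_1},\dots,S_{t,z_t}$, and the uncovered elements are exactly the boxes containing $z$. The second claim is the case $u=0$. ∎

## 3. Hardness by shifting sets

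In this reduction every choice of windows is meaningful, so no synchronizing tags are needed.

**Proposition 7.** Let $B_1,\dots,B_M$ be boxes in $\{0,\dots,w-1\}^t$, and let $1\le q\le M$. In polynomial time one can construct a binary CP instance with $2t+1$ strings and a binary CS instance with $t+3$ strings, in which every string has exactly $w$ windows. Each instance is positive if and only if some point lies in at least $q$ boxes.

*Proof.* Represent a set $A\subseteq\{0,\dots,\Lambda-1\}$ by the string $0^{w-1}\chi_A0^{w-1}$, where $\chi_A$ is its characteristic vector. Choose $\Lambda$ large enough for all sets below, and put $L=\Lambda+w-1$. The windows are then exactly the characteristic vectors of the shifts $A+x$ with $0\le x<w$.

Write $B_j=B_{j1}\times\dots\times B_{jt}$, and define

$$A_0=\{2wj:j\in[M]\},\qquad A_i=\{2wj+y:j\in[M],\ y\in B_{ji}\}\quad(i\in[t]).$$

For shifts $0\le x_0,\dots,x_t<w$, we have $2wj+x_0\in A_i+x_i$ exactly when $x_0-x_i\in B_{ji}$. Hence

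$$J(x):=\Big|\bigcap_{i=0}^t(A_i+x_i)\Big|$$

is the number of boxes containing $(x_0-x_1,\dots,x_0-x_t)$. Every point of $\{0,\dots,w-1\}^t$ arises in this way, with $x_0=w-1$. It remains to test whether $J(x)\ge q$ for some $x$.

**Consensus Patterns.** Use $A_0,\dots,A_t$ and $t$ copies of the empty set. A column has $a\le t+1$ ones. Its optimal cost $\min(a,2t+1-a)$ is $a$ if $a\le t$, and $a-1$ if $a=t+1$. So the optimal total cost for shifts $x$ is $\sum_i|A_i|-J(x)$. Set $d=\sum_i|A_i|-q$.

**Closest Substring.** Let $R=2wM$, so that $R\ge2q$ and $R\ge|A_i|$. Divide the positions into consecutive zones of length $R+2w$. All shifts of all $A_i$ lie in the first zone.

Enlarge each $A_i$ to a set $A_i'$ of size $R$ by adding an initial segment of a new zone of its own. Let $P_1,P_2$ be initial segments of size $R-2q$ of two more zones. No shift moves an element out of its zone, so the enlargement does not change the common intersection. Use the sets $A_0',\dots,A_t',P_1,P_2$, with $d=R-q$.

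Suppose $J(x)\ge q$. Let the center be a $q$-element subset of the intersection. Its distance to each $A_i'+x_i$ is $R-q$. Its distance to $P_1$ and to $P_2$ is $q+(R-2q)=d$.

Conversely, let a set $C$ be a center for shifted sets $\tilde A_i,\tilde P_1,\tilde P_2$, and put $C'=C\setminus(\tilde P_1\cup\tilde P_2)$. Then

$$2(R-q)\ge|C\triangle\tilde P_1|+|C\triangle\tilde P_2|=2(R-2q)+2|C'|,$$

so $|C'|\le q$. Also $|\tilde A_i\setminus C|\le R-q$, so $|\tilde A_i\cap C|\ge q$. Since $\tilde A_i\cap C\subseteq C'$, the set $C'$ has size $q$ and lies in every $\tilde A_i$. Thus $J(x)\ge q$. ∎

**Proof of hardness in Theorem 1.** Take a Max Coverage instance with sets $S_0,\dots,S_{w-1}$. The $t$-tuples of indices that fail to cover a given element form a box. Partition its complement into $t$ boxes, and do this for every element. The number of resulting boxes containing a tuple equals the number of elements that the tuple covers. Apply Proposition 7. ∎

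**Proof of Theorem 2.** We use the standard binary encoding of Clique and the grouping argument of Chen, Huang, Kanj and Xia [11]; see also [7].

Take an instance of $\kappa$-Clique with $N$ vertices, where $\kappa,N\ge2$. Name the chosen vertices using $\nu=\kappa\lceil\log_2N\rceil$ bits. Forbid unused names, and forbid pairs of equal or nonadjacent vertices. This gives an equivalent CNF formula with $q=O(\kappa^2N^2)$ clauses.

For $t\ge2$, split the variables into $t$ groups of $\lceil\nu/t\rceil$ bits, adding dummy variables if needed. Put $w=2^{\lceil\nu/t\rceil}$. The assignments falsifying a clause form a box, so those satisfying it form a disjoint union of $t$ boxes. The formula is satisfiable exactly when some point lies in $q$ of these $tq$ boxes. Proposition 7 gives equivalent motif instances with $t\le k\le3t$.

For the first claim, compute $t\ge\kappa$ with $g(t)\ge\kappa$. Then $t$ depends only on $\kappa$, we have $w\le2N$, and

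$$w^{k/g(k)}\le\big(2^{\nu/t+1}\big)^{3t/\kappa}\le8^t(2N)^3.$$

So the assumed algorithm would put Clique in FPT.

For the second claim, take $t=\nu$, so that $w=2$. If $g(\nu)\ge\kappa$, then $2^{k/g(k)}\le(2N)^3$. Otherwise $\nu$ is bounded by a computable function of $\kappa$, and we use brute force. ∎

## 4. Reduction to Max Coverage

We complete Theorem 1 by reducing both problems, over any alphabet, to Max Coverage. Introduce these variables:

- $x_i$, ranging over the windows of $s_i$;
- $y_{ij}$ for $i<j$, ranging over pairs of windows of $s_i$ and $s_j$;
- $c_{\pi,B}\in\{0,\dots,L\}$ and $d_i\in\{0,\dots,d\}$;
- for CP, one further variable $e\in\{0,\dots,d\}$.

Their number depends only on $k$.

Fix a partition $\pi$ and a position $p\in[L]$. Consider the condition that, for all $i<j$, the two windows in $y_{ij}$ agree at $p$ exactly when $i$ and $j$ share a block of $\pi$. This condition defines a box. Summing over $p$ gives a box sum that equals $N_\pi$ whenever $y_{ij}=(x_i,x_j)$ for all $i<j$.

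The indicator of $y_{ij}\ne(x_i,x_j)$ is a box sum of polynomial length, as is each numerical variable. Require that these indicators vanish, that (1) holds, and, for CP, that $\sum_i d_i=e$. This is a system of equations $E_1=\dots=E_s=0$ whose left sides are box sums, of total length $f(k)|I|^{O(1)}$.

The instance is positive exactly when the system is solvable, that is, when the box sum $-\sum_jE_j^2$ attains a value at least 0. Lemma 6 finishes the proof. ∎

## 5. The exponent k: proof of Theorem 3(a)

In the *list version* of either problem, $u_i$ is chosen from a nonempty list $V_i\subseteq\Sigma^\ell$. The next lemma converts lists to strings without adding a string or changing $d$. Separator gadgets for this purpose also appear in [1, 2, 4].

**Lemma 8.** Suppose $\{0,1\}\subseteq\Sigma$. The list version of either problem reduces to that problem, in time polynomial in the input size and $d$. The reduction preserves $k$, $d$ and $\Sigma$, and $|s_i|=O(|V_i|(d+\ell)^3)$.

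*Proof.* Put $h=d+\ell+2$ and $S=\{2hi^2+i:i\in[h]\}$. The nonzero differences of $S$ are distinct: a difference determines $i-j$ by reduction modulo $2h$, and then determines $i+j$.

Let $U$ be the characteristic string of $S$, of length $6h^3$, and put $P=|U|+\ell$. The differences have absolute value below $P/2$, so they remain distinct modulo $P$. Two different cyclic rotations of $U0^\ell$ therefore share at most one 1, and have distance at least $2h-2$.

For $V_i=\{v_1,v_2,\dots\}$, set $s_i=Uv_1Uv_2\cdots U$, and let $L=2|U|+\ell$. A center $c$ for the lists gives the center $UcU$.

Conversely, the windows of a solution are pairwise within distance $2d$. The first $P$ letters of a window at offset $x$ differ in at most $\ell$ places from the rotation of $U0^\ell$ by $x$. So windows whose offsets are incongruent modulo $P$ have distance at least $2h-2-2\ell>2d$. All offsets are therefore congruent.

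Since $L\ge P+\ell$, there are $\ell$ consecutive positions on which every chosen window contains a complete element of its list. Restrict the center to these positions. ∎

### A parity gadget

The *cost* of a column is $k$ minus the largest multiplicity of a letter in it. The total cost of a matrix is the least possible sum of distances from a center to its rows.

For $b\in\{0,1\}^k$ and $h\in[k]$, define a column $b^{(h)}$. If $k$ is even, $b^{(h)}=b$. If $k$ is odd, $b^{(h)}$ is $b$ with its $h$th entry multiplied by 2. This is our only use of a third letter.

For $p\in\{0,1\}$, let $\Gamma_p$ be the sum of the costs of $b^{(h)}$ over all $b$ of parity $p$. It does not depend on $h$.

**Lemma 9.** $\Gamma_0\ne\Gamma_1$.

*Proof.* Take $h=k$ and $\theta=\lfloor k/2\rfloor$. Fix the first $k-1$ bits, and suppose $a$ of them are zero. Change the last bit from 0 to 1. If $a\ge\theta$, the cost increases by 1. If $a<\theta$, it decreases by 1 for even $k$ and is unchanged for odd $k$.

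Put $\beta=2$ for even $k$ and $\beta=1$ for odd $k$. Since $\sum_a(-1)^a\binom{k-1}{a}=0$,

$$|\Gamma_0-\Gamma_1|=\beta\,\Big|\sum_{a\ge\theta}(-1)^a\binom{k-1}{a}\Big|=\beta\binom{k-2}{\theta-1}>0.\qquad∎$$

Let $K(b)$ be the matrix with columns $(b\oplus e)^{(h)}$, for all $h\in[k]$ and all even-weight $e\in\{0,1\}^k$, in a fixed order. It has three properties:

1. Row $i$ depends only on $b_i$.
2. Its total cost is $k\Gamma_p$, where $p$ is the parity of $b$.
3. Its multiset of columns is invariant under permutations of the rows.

### The reduction

Let $p^*$ be the parity with the larger value of $\Gamma_p$. Given $a_1,\dots,a_k\in\{0,1\}^D$, concatenate the matrices $K(b^{j,z})$ over all $j\in[D]$ and $z\in\{0,1\}^k$, where

$$b^{j,z}=\big(z_1(1-a_1[j]),\dots,z_k(1-a_k[j])\big)\oplus(p^*,0,\dots,0).$$

Row $i$ of the result depends only on $a_i$. Thus the $i$th list of a $k$-OV instance yields a list $V_i$ of rows, each of length $O_k(D)$.

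If $\prod_i a_i[j]=1$, then $b^{j,z}$ has parity $p^*$ for every $z$. Otherwise this holds for exactly half of the $z$. Put $d_0=D2^{k-1}(\Gamma_0+\Gamma_1)$. By Lemma 9, the total cost is at least $kd_0$, with equality exactly when the coordinatewise product of the $a_i$ is zero.

So the list version of CP with $d=kd_0$ decides $k$-OV. The list version of CS with $d=d_0$ does too. Indeed, radius at most $d_0$ implies total cost at most $kd_0$. Conversely, choose in each column the most frequent letter, breaking ties towards the smallest letter. By property 3, this center is equally far from all rows, so its radius is the total cost divided by $k$.

Lemma 8 now gives strings of length $n=O_k(ND^3)$. An $O(n^{k-\varepsilon})$ algorithm would solve $k$-OV in time $N^{k-\varepsilon}D^{O(1)}$. ∎

## 6. Beating exhaustive search: proof of Theorem 3(b)

We use the following result.

**Theorem H** ([10, Theorem 1.1]). For every constant $h\ge2$ there is $\epsilon_h>0$ such that, for every constant $k>h$, a $k$-clique in an $n$-vertex $h$-uniform hypergraph can be detected in time $O(n^{(1-\epsilon_h)k})$.

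Fix an odd $k\ge3$. We need only $h=k-1$, and we write the running time as $O(n^{k-\gamma})$ with $0<\gamma\le1$. Constants below depend on $k$, and $\tilde O$ hides logarithmic factors.

The outline is a coarse grid, random pivots, and brute force on what remains. It follows the bounded-difference min-plus algorithm of Bringmann, Grandoni, Saha and Vassilevska Williams [12]. Identity (2) below plays the role of Fredman's trick.

### Step 1: a cube identity

Use the letters $\pm1$. Extend the strings arbitrarily on both sides, so that windows exist at all offsets in $(-n,2n)$. An offset tuple $x$ is *valid* if $0\le x_i\le|s_i|-L$ for all $i$. It is *feasible* if its windows have a center.

A column type is now a pair $\pm\tau$ with $\tau\in\{\pm1\}^k$. Expanding the indicator that a column equals $\tau$ or $-\tau$ gives

$$N_{\pm\tau}(x)=2^{1-k}\sum_{|S|\text{ even}}\Big(\prod_{i\in S}\tau_i\Big)C_S(x),\qquad C_S(x)=\sum_{p=1}^L\prod_{i\in S}s_i[x_i+p].$$

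Because $k$ is odd, **each $C_S$ in this sum depends on at most $k-1$ offsets**. By sliding windows, we tabulate all these functions in time $O(n^{k-1})$. We can then evaluate the forms $F_j(x)$ of Fact 5, and test feasibility, in constant time.

We have $|F_j(x)|=O(n)$. There is also a constant $\lambda\ge1$ with $|F_j(x+\mathbf1)-F_j(x)|\le\lambda$, where $\mathbf 1=(1,\dots,1)$.

For tuples $x,y$ and $T\subseteq[k]$, let $x^T$ be $x$ with the coordinates in $T$ replaced by those of $y$. The alternating sum over these $2^k$ corners vanishes for any function that ignores some coordinate. Hence

$$F_j(x)=\sum_{\emptyset\ne T\subseteq[k]}(-1)^{|T|+1}F_j(x^T).\tag{2}$$

### Step 2: a coloured grid

Let $1\le\Delta\le n$ be an integer, chosen later. Define the product set

$$G=\{x:\ 0\le x_1<n,\ \ \Delta\mid x_1,\ \ |x_i|<n\text{ for }i\ge2\}.$$

Then $|G|=O(n^k/\Delta)$. Every valid tuple has the form $x+\delta\mathbf1$ with $x\in G$ and $0\le\delta<\Delta$.

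Put $B=2\lambda\Delta$ and $\eta=2^{-k}$. Partition the real line into *buckets*: the central bucket $[-B,B]$, the intervals $(b,(1+\eta)b]$ for $b=B(1+\eta)^i$ with $i\ge0$, and their negatives.

The *colour* of $x\in G$ is the tuple of buckets containing $F_1(x),\dots,F_r(x)$. There are $O(\log^rn)$ colours. Say that $y\in G$ *covers* $x\in G$ if every $x^T$ with $T\ne\emptyset$ has the colour of $y$.

**Lemma 10.** Given $y\in G$ and $0\le\delta<\Delta$, we can decide in time $\Delta^{O(1)}\cdot\tilde O(n^{k-\gamma})$ whether $y$ covers some $x$ for which $x+\delta\mathbf1$ is valid and feasible.

*Proof.* For each $j$ and each $T\ne\emptyset$, guess the residue of $F_j(x^T+\delta\mathbf1)$ modulo $m$. If $F_j(y)$ is in the central bucket, also guess the exact value of $F_j(x^T+\delta\mathbf1)$. For covered $x$ it has absolute value at most $3\lambda\Delta$. The number of guesses is thus polynomial in $\Delta$.

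For covered $x$, we claim that the guess determines whether $x+\delta\mathbf1$ is feasible. Apply (2) to $x+\delta\mathbf1$ and $y+\delta\mathbf1$. This gives the residue of every $F_j(x+\delta\mathbf1)$, and its exact value when $F_j(y)$ is central.

Suppose instead that $F_j(y)$ lies in a positive bucket $(b,(1+\eta)b]$. Identity (2) has $2^{k-1}$ plus signs and $2^{k-1}-1$ minus signs, so

$$F_j(x)>2^{k-1}b-(2^{k-1}-1)(1+\eta)b>b/2\ge\lambda\Delta.$$

Thus $F_j(x+\delta\mathbf1)>0$. Negative buckets are symmetric. The claim follows from Fact 5.

For each guess that implies feasibility, we seek $x\in G$ satisfying these conditions:

- for each $T\ne\emptyset$, the corner $x^T$ has the colour of $y$, and $x^T+\delta\mathbf1$ matches the guess;
- for each $i$, we have $0\le x_i+\delta\le|s_i|-L$.

Each condition involves at most $k-1$ coordinates of $x$. Build a $k$-partite $(k-1)$-uniform hypergraph whose parts are the coordinate ranges of $G$. A set of vertices from $k-1$ different parts is an edge if it satisfies all conditions involving only those coordinates.

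This hypergraph has $O(n)$ vertices and is built in time $O(n^{k-1})$. Its $k$-cliques are exactly the desired tuples. Apply Theorem H, with logarithmically many repetitions if needed to reduce the error. ∎

### Step 3: most points are easy to cover

For $0<\rho\le 1$, call $x\in G$ *rare* if a uniformly random $y\in G$ covers it with probability less than $\rho$.

**Lemma 11.** The fraction of rare points in $G$ is $\tilde O(\rho^{1/2^k})$.

*Proof.* Let $X$ be the set of rare points of one colour, and let $\mu=|X|/|G|$. We use the usual Cauchy–Schwarz argument for counting cubes.

Choose $x,y\in G$ independently and uniformly. Let $p_i$ be the probability that $x^T\in X$ for all $T\subseteq[i]$, so that $p_0=\mu$. Condition on all coordinates except $x_{i+1}$ and $y_{i+1}$. The event for $i+1$ is then the intersection of two independent copies of the event for $i$. Hence $p_{i+1}\ge p_i^2$, and $p_k\ge\mu^{2^k}$.

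If all corners lie in $X$, then $x$ is rare and $y$ covers it. So $p_k\le\rho$, and $\mu\le\rho^{1/2^k}$. Sum over the colours. ∎

### Step 4: the algorithm

Set $\rho=\Delta^{-1/2}$, and sample $\lceil\rho^{-1}\ln(100|G|)\rceil$ independent uniform pivots from $G$. With probability at least $0.99$, every point that is not rare is covered by a pivot.

1. Apply Lemma 10 to every pivot and every $\delta$.
2. Test every $x\in G$ against every pivot to find the uncovered points.
3. For each uncovered $x$, test all $\Delta$ tuples $x+\delta\mathbf1$ directly.

Every valid tuple is accounted for in the first or third stage. With probability at least $0.99$, the total time is

$$\tilde O\Big(\Delta^{C}n^{k-\gamma}+n^k\Delta^{-1/2}+n^k\Delta^{-1/2^{k+1}}\Big)$$

for a constant $C\ge1$. We abort if this bound is exceeded. Taking $\Delta=\lceil n^{\gamma/(2C)}\rceil$ proves Theorem 3(b). ∎

## 7. The distance parameter: proof of Theorem 4

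### Hardness over the binary alphabet

We reduce from the W[2]-complete problem Hitting Set, with $N$ elements, nonempty sets, and solution size $t$. By Lemma 8 it suffices to construct lists. The use of geometrically growing groups and majority covers comes from Marx [2].

For each level $i\in[t]$, create $b_i=2^{i-1}$ *slots*. A slot at level $i$ holds a digit in base $\beta_i=\lceil N^{1/b_i}\rceil$ and has weight $1/b_i$. At each level, give every element a distinct code of $b_i$ digits. Let $d=2^t-1$, the total number of slots.

A set of slots is *light* if its total weight is at most 2. A light set has at most $2^dN^2$ digit assignments.

**Claim.** Every nonempty set $Y$ of slots has a light subset $Z$ with $|Z|>|Y|/2$.

To see this, order $Y$ by nonincreasing level and let $Z$ consist of the first $\lfloor|Y|/2\rfloor+1$ slots. Let $i$ be the level of the last one. At least $\lceil|Y|/2\rceil$ slots of $Y$ have level at most $i$, so $\lceil|Y|/2\rceil\le2^i-1$. Hence $|Z|\le2b_i$, while each slot of $Z$ has weight at most $1/b_i$. This proves the claim.

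Our vectors have a segment of $\beta_i$ coordinates for each slot at level $i$, and two pads of $d$ coordinates each. Let $\alpha$ assign digits to a set $Z$ of slots, and let $h\in\{1,2\}$. The vector $v_h(\alpha)$ has a 1 at the assigned digit in each segment of $Z$, and ones in the first $|Z|$ positions of pad $h$. It is zero elsewhere.

For an assignment $\sigma$ to all slots, let $c(\sigma)$ have a 1 at the assigned digit in every segment and zeros elsewhere. Then

$$d_H(c(\sigma),v_h(\alpha))=d+2\,\big|\{z\in Z:\sigma(z)\ne\alpha(z)\}\big|.\tag{3}$$

Create two kinds of lists:

- For every light $Z$ and each $h$, the list $V_{Z,h}$ contains $v_h(\alpha)$ for all assignments $\alpha$ to $Z$.
- For every set $H$ to be hit, a list contains $v_1(\alpha)$ for every code $\alpha$, at any level, of an element of $H$.

A hitting set gives a center $c(\sigma)$ by (3): encode one of its elements at each level.

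Conversely, let $c$ be a center, and let $Y$ be the set of slots on whose segments $c$ is zero. Suppose $Y\ne\emptyset$, and take $Z$ from the claim. The pad parts used in $V_{Z,1}$ and $V_{Z,2}$ are at distance $2|Z|$. So for some $h$, the pads contribute at least $|Z|$ to the distance from $c$ to every vector of $V_{Z,h}$. The segments of $Z$ contribute $|Z|$, and the segments outside $Y$ contribute at least $d-|Y|$. The total exceeds $d$, a contradiction.

Thus $c$ is nonzero on all $d$ segments. The list $V_{\emptyset,1}$ contains only the zero vector, so $c$ has at most $d$ ones. Therefore $c=c(\sigma)$ for some $\sigma$. By (3), the at most $t$ elements encoded by $\sigma$ hit every set.

### Membership in W[2] over any alphabet

A *clause* is a disjunction of conditions that each involve one variable. Its violating assignments form a box. By Lemma 6 and the membership of Set Cover in W[2], it suffices to express CS by clauses over $f(d)$ variables. Note that any constraint on two variables is a conjunction of polynomially many clauses.

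For strings $u,v$ of length $L$, define the set of *tokens*

$$\Phi_u(v)=\{p:v[p]\ne u[p]\}\ \cup\ \{(p,v[p]):v[p]\ne u[p]\}.$$

Checking one position at a time gives

$$d_H(c,v)=d_H(u,c)+d_H(u,v)-|\Phi_u(c)\cap\Phi_u(v)|.\tag{4}$$

Let $\mathcal F$ consist of all subsets of the sets $\Phi_u(v)$, where $u$ is a window of $s_1$ and $v$ is any window with $d_H(u,v)\le2d$. Then $|\mathcal F|\le16^d|I|^2$. We use these variables:

- $X=(u,e)$, where $u$ is a window of $s_1$ and $0\le e\le d$;
- edits $E_1,\dots,E_d\in([L]\times\Sigma)\cup\{\bot\}$;
- sets $Y_1,\dots,Y_{4^d}\in\mathcal F$.

Two-variable constraints ensure that exactly the first $e$ edits differ from $\bot$, that their positions are distinct, and that each changes a letter of $u$. Applying the edits to $u$ gives a string $c$ with $d_H(u,c)=e$.

For every $h$ and every token, add the clause "the token is not in $Y_h$, or some edit produces it". Here the edit $(p,a)$ produces the tokens $p$ and $(p,a)$. These clauses express $Y_h\subseteq\Phi_u(c)$.

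Call $Y$ *good for $(i,u,e)$* if some window $v$ of $s_i$ satisfies $Y\subseteq\Phi_u(v)$ and $e+d_H(u,v)-|Y|\le d$. For every triple $(i,u,e)$, add the clause "$X\ne(u,e)$, or some $Y_h$ is good for $(i,u,e)$".

By (4), every satisfying assignment yields a center. Conversely, any center $c$ arises from a window $u$ of $s_1$ by at most $d$ edits. Let the $Y_h$ list all subsets of $\Phi_u(c)$ that belong to $\mathcal F$; there are at most $4^d$. If a window $v$ of $s_i$ is within distance $d$ of $c$, then $d_H(u,v)\le2d$. So $\Phi_u(c)\cap\Phi_u(v)$ is listed, and it is good by (4). ∎

## 8. Open questions

By Theorem 1, CS and CP parameterized by $k$ are W[2]-complete exactly when Max Coverage belongs to W[2]. We do not decide this membership question. We also leave open the optimal exponent for odd $k$ over the binary alphabet.
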